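\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hamiltonian circle actions on four manifolds]
{A short proof of the classification of Hamiltonian circle actions
on four manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karshon's classification of compact four
dimensional Hamiltonian $S^1$-spaces. Uniqueness is proved by crossing
one critical level at a time. Existence is proved by writing each space
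as an explicit K\"ahler quotient. As consequences we recover the
description of these spaces by blow-ups, and the fact that those with
isolated fixed points are toric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the circle act effectively on a compact connected symplectic four
manifold $(M,\omega)$. Suppose that the generating vector field $\xi$
satisfies
$$ d\Phi=-\iota(\xi)\omega $$
for a function $\Phi:M\to\R$, the \emph{moment map}. We call
$(M,\omega,\Phi)$ a \emph{space}. An \emph{isomorphism} of spaces is an
equivariant symplectomorphism that intertwines the moment maps.

Audin \cite{Au} and Ahara and Hattori \cite{AH} described the
$S^1$-manifolds that underlie such spaces. Karshon \cite{K} classified
the spaces themselves: she attached a labeled graph to each space, showed
that it is a complete invariant, and determined which graphs occur. She
also showed that every space is K\"ahler, is a blow-up of a minimal
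space, and is toric if its fixed points are isolated. Her uniqueness
proof extends a map along chains of gradient spheres of a generic metric.
Her existence proof first blows down to minimal models, and then blows up
again, using Nakai's criterion and a computation of the K\"ahler cone at
each step.

This paper proves the same results by a shorter route, which does not
rely on any result of \cite{K}.

In section \ref{sec:graphs} we recall the graph, and we split the
Duistermaat--Heckman function into a sum of concave functions, one for
each chain in the graph. We call the result a \emph{profile}.

In section \ref{sec:unique} we show that the graph determines the space
(Theorem \ref{unique}). Only one critical level is in view at any time,
so we need neither generic metrics nor neighborhoods of gradient spheres.
The nondegeneracy required by Moser's method comes from a single identity.

In section \ref{sec:exist} we show that the graphs of spaces are exactly
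the graphs of profiles (Theorem \ref{exist}). One construction covers
every genus and every type of extremum. It is a K\"ahler reduction, so
Nakai's criterion, the K\"ahler cone, and the induction on blow-ups all
drop out. This completes the classification.

In sections \ref{sec:toric} and \ref{sec:blowup} we deduce the toric
theorem, and we recover the list of spaces in the form given in \cite{K}:
minimal spaces, blown up by amounts that keep the graph monotone.

\smallskip
\noindent\textbf{Acknowledgements.}
Several ideas are borrowed. The plan of building a diffeomorphism that
respects the moment maps and then applying Moser's method is that of
\cite{K}; see also \cite{KT1}. The way we cross a critical level adapts a
standard argument of Morse theory \cite[\S3]{Mi}; for semi-free
Hamiltonian actions compare \cite{GS2,Go,KW}. Like \cite{AH} and \cite{K},
we need a form of Smale's theorem at an isolated maximum. Profiles are a
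real-valued version of the divisorial polytopes that Ilten and S\"u\ss{}
\cite{IS} attach to polarized varieties, and their arms go back to Orlik
and Wagreich \cite{OW}. In genus zero, equations \eqref{Y} are those of
the Cox ring of a $\C^\times$-surface, found by Hausen and S\"u\ss{}
\cite{HS}; we reduce them in the manner of Delzant \cite{De}. Two devices
in section \ref{sec:blowup} come from \cite[\S\S6--7]{K}: blowing down a
sphere of largest weight, and obtaining a blow-up from a blow-down by
means of uniqueness.

\smallskip
\noindent\textbf{Related works.}
Karshon and Tolman \cite{KT1,KT2,KT3} classified tall complexity one
spaces in all dimensions. In dimension four this covers the spaces with
two fixed surfaces. The recent treatments of orbifolds \cite{GMS} and of
equivariant cohomological rigidity \cite{HKT} take the uniqueness theorem
of \cite{K} as an input.

\smallskip
\noindent\textbf{Conventions.}
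The circle is $\R/2\pi\Z$, and the standard action on $\C$ has moment map
$|z|^2/2$. We write $[a,b]=\Phi(M)$. Isotopies are smooth.

\section{Graphs and profiles}\label{sec:graphs}

\subsection{The graph of a space}

We use the following general facts about Hamiltonian actions.

\begin{enumerate}
\item[(F1)] \emph{Local normal forms} \cite{GS1,Au2}.
Near a fixed point $p$ there are Darboux coordinates $(z,w)$ in which the
circle acts with coprime weights $\alpha,\beta$, and
$\Phi=\Phi(p)+(\alpha|z|^2+\beta|w|^2)/2$. A neighborhood of a fixed
surface $B$ is equivariantly diffeomorphic to a disc bundle in its normal
bundle, with $\Phi=\Phi(B)\pm|z|^2/2$.
\item[(F2)] \emph{Connectedness} \cite{At,GS1}.
The levels of $\Phi$ are connected, and its local extrema are global.
\item[(F3)] \emph{Morse theory} \cite{Ki}.
The function $\Phi$ is a perfect Morse--Bott function with even indices.
Restriction to the fixed set is injective on real equivariant cohomology.
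\item[(F4)] \emph{The Duistermaat--Heckman theorem} \cite{DH}.
Let $\rho$ be the density of the push-forward of $(2\pi)^{-2}\omega^2/2$
under $\Phi$. At a regular value $t$, the area of $\Phi^{-1}(t)/S^1$ is
$2\pi\rho(t)$. On an interval of regular values $\rho$ is affine, and its
slope is given by the Euler number of the level.
\end{enumerate}

Thus each of the two extremal levels is a fixed point or a fixed surface.
All other fixed points, called \emph{interior}, are isolated and have
weights of opposite signs. By (F3), applied to $\Phi$ and to $-\Phi$, both
extremal levels have first Betti number $b_1(M)$. We write $b_1(M)=2g$.

Let $k\geq2$. The closure of a component of the set of points with
stabilizer $\Z_k$ is a symplectic surface with a nontrivial Hamiltonian
circle action, hence a sphere. It is called a \emph{$\Z_k$-sphere}. A
fixed point is the south (north) pole of a $\Z_k$-sphere exactly if it has
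the weight $k$ (the weight $-k$), and that sphere is then unique.

An invariant symplectic sphere with generic stabilizer of order $k\geq1$,
and with normal weights $\beta$ at the south pole and $\alpha$ at the
north pole, has self intersection
\begin{equation}\label{self}
 (\beta-\alpha)/k ,
\end{equation}
as one sees from the clutching function of its normal bundle. In
particular, $\alpha\equiv\beta \pmod k$.

The \emph{graph} of the space has a vertex for each fixed component,
labeled by the value of $\Phi$. The vertex of a fixed surface $B$ also
carries the genus and the \emph{area label} $\frac1{2\pi}\int_B\omega$.
Each $\Z_k$-sphere contributes an edge between its poles, labeled $k$.
The graph determines the weights at all fixed points.

\subsection{The push-forward measure}

\begin{Lemma}\label{rho}
The function $\rho$ is continuous and piecewise affine on $[a,b]$. Each
interior fixed point with weights $m,-n$ lowers its slope by $1/(mn)$.
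At an isolated minimum with weights $m,n$, we have $\rho(a)=0$ and
$\rho'(a)=1/(mn)$. At a minimal surface $B$, the value $\rho(a)$ is the
area label and $\rho'(a)=-B\cdot B$. At the maximum the same holds with
the signs of the weights and slopes reversed.

Consequently, the graph determines $\rho$ and the self intersections of
the fixed surfaces.
\end{Lemma}

\begin{proof}
This is a case of the formula of \cite{GLS}; here is a direct argument.
Near a fixed surface, apply (F1) and (F4). In a Darboux chart, the map
$(x,y)=(|z|^2/2,|w|^2/2)$ pushes the measure to $dx\,dy$ on the quadrant.
This settles the isolated extrema. At an interior fixed point on the level
$c$, cut the measure off by a function $\chi(x,y)$ that equals $1$ near
the origin. Its contribution to $\rho(t)$ is
$$ \frac1m\int_{\max(0,(c-t)/n)}^{\infty}
   \chi\Big(\frac{t-c+ny}{m},y\Big)\,dy , $$
which near $c$ is a smooth function minus $\max(0,c-t)/(mn)$. The part of
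the measure away from the fixed points contributes a smooth function.

Finally, $\rho$ is determined by its two end values and its changes of
slope.
\end{proof}

\subsection{Profiles}

\begin{Definition}
An \emph{arm} on $[a,b]$ is a continuous piecewise affine function whose
successive pieces have rational slopes $c_j/k_j$, in lowest terms with
$k_j>0$, such that
\begin{equation}\label{corner}
 \frac{c_j}{k_j}-\frac{c_{j+1}}{k_{j+1}}=\frac1{k_jk_{j+1}} .
\end{equation}
We call $k_j$ the \emph{weight} of the $j$th piece. A point where two
pieces meet is a \emph{corner}.

A \emph{profile} consists of an integer $g\geq0$ and arms
$\psi_1,\dots,\psi_r$ on $[a,b]$, with sum $\rho$, such that each end
$y\in\{a,b\}$ is of one of two types:
\begin{itemize}
\item \emph{fat}: $\rho(y)>0$, and all the pieces at $y$ have weight $1$;
\item \emph{thin}: $\rho(y)=0$, $g=0$, at most two pieces at $y$ have
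weight greater than $1$, and $1/|\rho'(y)|$ is the product of the weights
of the pieces at $y$.
\end{itemize}
\end{Definition}

Since $\rho$ is concave, nonnegative at the ends, and not identically
zero, it is positive on $(a,b)$.

The \emph{graph of a profile} has one vertex for each of $a$ and $b$ and
one for each corner of each arm, labeled by its position. Each piece of
weight $k\geq2$ contributes an edge between its ends, labeled $k$. A fat
end $y$ carries the genus $g$ and the area label $\rho(y)$.

\begin{Example}
On $[-3,3]$, take $g=0$ and the arms $\frac12\min(t+3,4)$ and
$\frac12\min(0,-1-t)$. This gives the graph of $S^2\times S^2$ with the
factors rotated at speeds $1$ and $2$. On $[0,b]$ with $1<b<3/2$, take
$g=0$, the arm $t$, and three copies of the arm $\min(0,1-t)$. This gives
the graph of $\CP^2$ blown up at three points of a fixed line.
\end{Example}

\begin{Proposition}\label{necessary}
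The graph of every space is the graph of a profile in which every piece
between two corners has weight at least $2$.
\end{Proposition}

\begin{proof}
From an interior vertex, at most one edge goes up and at most one goes
down. So the interior vertices and the edges fall into disjoint monotone
chains. (A chain may be a single interior vertex, or a single edge joining
the extremal vertices.) Add two empty chains. The interior vertices of a
chain cut $[a,b]$ into intervals. Let $k_j$ be the label of the edge that
spans the $j$th interval, or $1$ if there is no such edge; the latter can
happen only for the first and last intervals. The weights at the $j$th
vertex are then $-k_j$ and $k_{j+1}$.

We assign a slope $c_j/k_j$ to each interval so that $c_j\in\Z$ and
\begin{equation}\label{cong}
 c_j\beta_j\equiv1 \pmod{k_j},
\end{equation}
where $\beta_j$ is the normal weight of the corresponding
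$\Z_{k_j}$-sphere at either pole. The condition is empty if $k_j=1$.

If the minimum is a surface, every chain has $k_1=1$, and we choose
integer first slopes with sum $\rho'(a)$. If it is a point with weights
$m,n$, the first weights of the chains are $m,n,1,\dots,1$ in some order.
We choose the first slopes $c/m,\,c'/n,\,0,\dots,0$ with $cn+c'm=1$. They
satisfy \eqref{cong}, and their sum is again $\rho'(a)$.

Given $c_j$, condition \eqref{cong} says that $c_jk_{j+1}-1=c_{j+1}k_j$
for an integer $c_{j+1}$. This is \eqref{corner}. It also gives
$c_{j+1}(-k_j)\equiv1\pmod{k_{j+1}}$, which is \eqref{cong} for $j+1$.

By \eqref{cong} the fractions are in lowest terms, so these are the slopes
of arms $\psi_i$. Choose the values $\psi_i(a)$ to have sum $\rho(a)$. By
Lemma \ref{rho}, $\sum\psi_i=\rho$, and each end is fat or thin according
as the extremum is a surface or a point.
\end{proof}

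\section{Uniqueness: one level at a time}\label{sec:unique}

\begin{Theorem}[Uniqueness]\label{unique}
Every isomorphism between the graphs of two spaces $(M,\omega,\Phi)$ and
$(M',\omega',\Phi')$ is induced by an isomorphism of the spaces.
\end{Theorem}

Fix the isomorphism of graphs. A \emph{$\Phi$-map} over an interval $J$ is
an orientation preserving equivariant diffeomorphism
$\Phi^{-1}(J)\to\Phi'^{-1}(J)$ that intertwines the moment maps and takes
each fixed component to the corresponding one. A $\Z_k$-sphere is
determined by $k$ and its south pole, so a $\Phi$-map over $[a,c)$ also
matches corresponding $\Z_k$-spheres below the level $c$.

We first build a $\Phi$-map over $[a,b]$, and then deform it into a
symplectomorphism.

\subsection{Building a $\Phi$-map}

Suppose that $J$ consists of regular values. The flow of an invariant
vector field $X$ with $X\Phi=1$ identifies $\Phi^{-1}(J)$ with $P\times J$,
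where $P$ is a level. The same holds in $M'$. A $\Phi$-map over $J$ is then
a smooth path of orientation preserving equivariant diffeomorphisms
$P\to P'$. Paths can be made stationary and concatenated. So a $\Phi$-map
given near the bottom of $J$ can be continued over $J$. Moreover, if two
$\Phi$-maps over $J$ are equivariantly isotopic on one level, we can
\emph{patch} them: some $\Phi$-map equals the first near the bottom of $J$
and the second near the top.

The isotopies that we need come from two lemmas.

\begin{Lemma}\label{tubes}
Let $f:P\to P'$ be an orientation preserving equivariant diffeomorphism of
regular levels. Let $O_1,\dots,O_s$ be distinct orbits in $P$, and let
$\varphi$ be an orientation preserving equivariant embedding into $P'$ of a
neighborhood of their union. Suppose that $\varphi(O_i)=f(O_i)$ whenever
$O_i$ is not free. Then $f$ is equivariantly isotopic to a diffeomorphism
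that equals $\varphi$ near each $O_i$.
\end{Lemma}

\begin{proof}
The free orbits of $P'$ form a connected surface. Hence a compactly
supported isotopy of this surface moves $f(O_i)$ to $\varphi(O_i)$ for all
free $O_i$. Lifting it by a connection, we may assume that
$h=f^{-1}\circ\varphi$ preserves every $O_i$.

Identify a neighborhood of $O_i$ with the slice model $S^1\times_{\Z_k}\C$,
and let $d_\tau$ be multiplication by $\tau$ on $\C$. As $\tau$ decreases
from $1$ to $0$, the maps $d_\tau^{-1}\circ h\circ d_\tau$ deform the germ
of $h$ along $O_i$ to a map $[\lambda,\zeta]\mapsto[\nu\lambda,L\zeta]$.
Here $\nu\in S^1$, and $L$ lies in the centralizer of $\Z_k$ in
$\mathrm{GL}^+(2,\R)$. This centralizer is $\mathrm{GL}^+(2,\R)$ or
$\C^\times$, and so it is connected. Thus the germ of $h$ is equivariantly
isotopic to the identity. Cut off the time dependent vector field of this
isotopy by an invariant function supported near $O_i$, and compose $f$ with
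the resulting flow.
\end{proof}

We use one classical fact about surfaces, the description of the mapping
class group of the annulus (\cite{Sm,ES}; see \cite[Proposition 2.4]{FM}):
\emph{every compactly supported diffeomorphism of $S^1\times(0,1)$ is
isotopic, with compact support, to a twist
$(\mu,s)\mapsto(e^{i\theta(s)}\mu,s)$.}

\begin{Lemma}\label{sphere}
Let the circle act on $P=\{m|z|^2+n|w|^2=1\}$ with coprime weights
$-m,-n<0$. An equivariant diffeomorphism of $P$ that is the identity near
the circles $z=0$ and $w=0$ is equivariantly isotopic to the identity.
\end{Lemma}

\begin{proof}
Split the standard torus as the product of our circle and a complementary
one. The complement of the two circles in $P$ becomes
$S^1\times S^1\times(0,1)$, with our circle acting on the first factor.
After an isotopy of the last two factors, the diffeomorphism has the form
$$ (\lambda,\mu,s)\mapsto
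   \big(e^{i\eta(\mu,s)}\lambda,\;e^{i\theta(s)}\mu,\;s\big). $$
The function $\eta$ can be taken real valued because $e^{i\eta}=1$ near the
ends of the annulus. Both $\eta$ and $\theta$ are constant near each end.
Now scale $\eta$ and $\theta$ to zero. Near each of the two circles, every
map in this family is given by a constant element of the torus. So the
family is a smooth isotopy of $P$.
\end{proof}

\begin{Proposition}\label{phimap}
There exists a $\Phi$-map over $[a,b]$.
\end{Proposition}

\begin{proof}
The two minima are either points with the same weights or, by Lemma
\ref{rho}, surfaces with the same genus and self intersection. So (F1)
gives a $\Phi$-map near the minimum.

Suppose that we have a $\Phi$-map $F$ over $[a,c)$, where $c$ is a critical
value. It suffices to find, for some small $\eps>0$, a $\Phi$-map $G$ over
$(c-2\eps,c+\eps)$ whose restriction to $P=\Phi^{-1}(c-\eps)$ is
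equivariantly isotopic to $f=F|_P$. For then we patch $F$ with $G$ below
the level $c$, and continue up to the next critical value.

\smallskip
\emph{Case 1: $c<b$.}
Let $p_1,\dots,p_s$ be the fixed points on the level $c$. Darboux charts
identify small disjoint balls around them with balls around the
corresponding points of $M'$. Call this identification $\varphi$. Away from
the fixed points, choose invariant vector fields $X$ and $X'$ with
$X\Phi=1$ and $X'\Phi'=1$ that equal $\nabla\Phi/|\nabla\Phi|^2$ in the
balls, for the Euclidean metric. Take $\eps$ small compared with the radii.

In the chart at $p_i$, let $z$ have weight $m>0$ and $w$ have weight $-n$.
Consider the descending circle $O_i=\{z=0\}\cap P$ and the ascending disc
$D_i=\{w=0,\ \Phi<c+\eps\}$. If $O_i$ is not free, it lies on the
$\Z_n$-sphere with north pole $p_i$, so $f(O_i)=\varphi(O_i)$. By Lemma
\ref{tubes} we may assume that $f=\varphi$ near every $O_i$.

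Every point of $\Phi^{-1}(c-2\eps,c+\eps)$ outside the discs $D_i$ lies on
a trajectory of $X$ that meets $P$. There, define $G$ by flowing to $P$,
applying $f$, and flowing along $X'$ back to the original level. Since $f$
matches the descending circles, this is a diffeomorphism between the
complements of the ascending discs.

Along a descending trajectory in the chart, $|z|$ decreases and
$|z|^n|w|^m$ is constant. Hence a trajectory that starts close to $D_i$
stays in the ball and reaches $P$ close to $O_i$, where $f=\varphi$. As
$\varphi$ takes $X$ to $X'$, we get $G=\varphi$ near $D_i$. So $\varphi$
extends $G$ across the discs.

\smallskip
\emph{Case 2: $c=b$, and the maximum is a surface.}
By (F1), neighborhoods of the two maxima are the disc bundles associated
with the circle bundles $P$ and $P'$. Put $G[p,z]=[f(p),z]$.

\smallskip
\emph{Case 3: $c=b$, and the maximum is a point.}
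Let $G$ be the identification given by Darboux charts. Apply Lemma
\ref{tubes} to $f$, to $\varphi=G|_P$, and to the two coordinate circles;
its hypothesis holds as in Case 1. Then apply Lemma \ref{sphere} to
$G^{-1}\circ f$.
\end{proof}

\subsection{Correcting the symplectic form}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $F$ be a $\Phi$-map over $[a,b]$. Put $\omega_0=\omega$,
$\omega_1=F^*\omega'$, $\delta=\omega_1-\omega_0$, and
$\omega_s=\omega_0+s\delta$ for $0\leq s\leq1$. The forms $\omega_0$ and
$\omega_1$ have the same moment map, so $\iota(\xi)\delta=0$. Therefore the
top degree form $\delta\wedge\delta$ vanishes wherever $\xi\neq0$, and by
continuity it vanishes everywhere. It follows that
$$ \omega_s^2=(1-s)\,\omega_0^2+s\,\omega_1^2>0 . $$
So each $\omega_s$ is symplectic, and hence restricts to an area form on
each fixed surface. In particular, $\omega_0$ and $\omega_1$ give such a
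surface the same orientation. The area labels agree, so $\delta$ has
integral zero over it.

Thus $\delta$ is a cocycle in the Cartan model whose class restricts to
zero on the fixed set. By (F3), $\delta=d\gamma$ for an invariant one-form
$\gamma$ with $\gamma(\xi)=0$. The invariant vector fields $Y_s$ defined by
$\iota(Y_s)\omega_s=-\gamma$ satisfy $Y_s\Phi=-\gamma(\xi)=0$. Their flow
$h_s$ is equivariant, preserves $\Phi$ and each fixed component, and
satisfies $h_s^*\omega_s=\omega_0$. The required isomorphism is
$F\circ h_1$.
\end{proof}

\section{Existence: every profile gives a K\"ahler space}\label{sec:exist}

\begin{Theorem}[Existence]\label{exist}
A labeled graph is the graph of a space if and only if it is the graph of
a profile. Every space admits an invariant complex structure for which its
symplectic form is K\"ahler.
\end{Theorem}

By Proposition \ref{necessary} and Theorem \ref{unique}, it is enough to
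construct a K\"ahler space with the graph of a given profile. We use
K\"ahler reduction \cite[\S3]{HKLR}: if a torus acts holomorphically on a
K\"ahler manifold, and freely on a level of its moment map, then the reduced
space is K\"ahler. Invariant holomorphic maps and invariant complex
submanifolds descend to it.

\subsection{The quotient}

Choose a compact Riemann surface $\Sigma$ of genus $g$, with distinct points
$p_1,\dots,p_r$, one for each arm.

If $g=0$, let $V=\C^2$ and $\Sigma=\CP^1$, and let $s_i$ be a linear form on
$V$ whose kernel is the line $p_i$.

If $g>0$, recall that every real two-form in the Chern class of a
holomorphic line bundle on $\Sigma$ is the Chern form of a Hermitian metric
\cite[Ch.~1, \S2]{GH}. Let $V$ be the total space of a line bundle of degree
$-1$, with a metric of negative curvature. The bundle
$L_i=V\otimes\mathcal O(p_i)$ has degree zero, and we give it a flat metric.
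Let $s_i:V\to L_i$ be multiplication by the canonical section of
$\mathcal O(p_i)$.

In both cases the nonzero vectors of $V$ form a $\C^\times$-bundle, with a
projection $x$ to $\Sigma$ and a connection form $\Theta$ for the circle
action. On it, $s_i$ is fiberwise linear and vanishes exactly over $p_i$, to
first order. The form
$\frac i2\partial\bar\partial|v|^2=d(\frac12|v|^2\Theta)$ is K\"ahler there,
and on all of $V$ if $g=0$. Its moment map is $|v|^2/2$.

Let $E_i$ be the set of pieces of $\psi_i$. For $e\in E_i$, write $c_e/k_e$
for its slope and $\psi_e$ for the affine function that extends it. On
$\R^{1+r}$, with coordinates $(t,u_1,\dots,u_r)$, consider the affine
functions
$$ \sigma=u_1+\dots+u_r,\qquad
   \ell_e=k_e\big(\psi_e(t)-u_i\big)\quad(e\in E_i), $$
together with $\ell_a=t-a$ if $a$ is fat and $\ell_b=b-t$ if $b$ is fat. Let
$A$ be the set of indices of the $\ell$'s. All these functions are
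nonnegative exactly on the compact polytope
$$ \Delta=\{\,a\leq t\leq b,\ \ u_i\leq\psi_i(t),\ \ \sigma\geq0\,\}. $$
(If $a$ is thin, the first pieces of the arms give
$0\leq\sigma\leq\rho'(a)(t-a)$, which forces $t\geq a$. The same applies to
$b$.)

Let $W=V\times\C^A$, with coordinates $v$ and $z_\alpha$ for $\alpha\in A$.
If $g>0$ we make one change: the coordinate of the first piece of $\psi_i$,
which has weight $1$, takes its values in $L_i$ instead of $\C$. Since $L_i$
is flat, $W$ is still locally a product. We give it the product K\"ahler
form (away from $v=0$ if $g>0$).

The torus $\T=S^1\times(S^1)^A$ rotates $v$ and the $z_\alpha$. The linear
parts of $\sigma$ and of the $\ell_\alpha$ are integer vectors that span
$\R^{1+r}$. Sending each factor of $\T$ along the corresponding vector
defines a surjection
$$ \pi=(\pi_0,\dots,\pi_r):\T\to(S^1)^{1+r},\qquad
   \pi_i(\tau)=\tau_v\prod_{e\in E_i}\tau_e^{-k_e}\quad(i\geq1). $$
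Put $K=\ker\pi$ and $G=\pi^{-1}(S^1\times\{1\})$, so that $G/K=S^1$. The
group $G$ preserves the set $Y\subset W$ defined by
\begin{equation}\label{Y}
 \prod_{e\in E_i}z_e^{k_e}=s_i(v),\qquad i=1,\dots,r.
\end{equation}
Let $Z$ be the set of points of $Y$ at which
\begin{equation}\label{Z}
 |v|^2/2=\sigma(t,u),\qquad
 |z_\alpha|^2/2=\ell_\alpha(t,u)\quad(\alpha\in A)
\end{equation}
for some $(t,u)$. Such a $(t,u)$ is unique and lies in $\Delta$, so $Z$ is
compact. Equations \eqref{Z} describe a level of the moment map of $K$, and
on this level $t$ is a moment map for $G/K$. Our space will be
$$ M=Z/K,\qquad \Phi=t . $$

\begin{Lemma}\label{smooth}
The quotient $M$ is a compact K\"ahler surface, on which $G/K$ acts
holomorphically with moment map $\Phi$.
\end{Lemma}

\begin{proof}
We show that at each point of $Z$ the equations \eqref{Y} have independent
differentials and $K$ acts freely. The stabilizer of the point in $\T$ is
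the product of the circles that rotate its vanishing coordinates. So $K$
acts freely there if the linear parts of those functions $\sigma,\ell_\alpha$
that vanish at $(t,u)$ are part of a basis of $\Z^{1+r}$. Note that
$\ell_e=0$, for $e\in E_i$, exactly if $u_i=\psi_i(t)$ and $t$ lies in the
closed piece $e$.

\smallskip
\emph{Case 1: $v\neq0$.}
At most one $s_i(v)$ vanishes, and that equation can be solved locally for a
coordinate on $V$. In each other equation all the $z_e$ are nonzero, and we
can solve for one of them.

The vanishing $z_e$ belong to a single arm. They come either from one piece,
or from two pieces that meet at a corner. The linear parts $(c_e,-k_e)$ are
primitive, and at a corner they form a basis of the $(t,u_i)$-plane by
\eqref{corner}. If in addition $\ell_a$ or $\ell_b$ vanishes, then $t$ is a
fat end, and the vectors are $(\pm1,0)$ and at most one vector $(c_e,-1)$.

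\smallskip
\emph{Case 2: $v=0$.}
By \eqref{Y}, each arm has a vanishing coordinate. So $u_i=\psi_i(t)$ for
all $i$, and $\rho(t)=\sigma=0$. Hence $t$ is a thin end and $g=0$. The
vanishing $z$'s are those of the pieces $e_1,\dots,e_r$ at this end.

If $k_{e_i}=1$, the $i$th equation can be solved for $z_{e_i}$. At most two
equations remain. They can be solved for coordinates of $v$, because any two
of the $s_i$ are linearly independent. The linear parts of
$\ell_{e_1},\dots,\ell_{e_r},\sigma$ have determinant
$$ \pm\, k_{e_1}\cdots k_{e_r}\sum_i\frac{c_{e_i}}{k_{e_i}}
   =\pm\, k_{e_1}\cdots k_{e_r}\,\rho'(t)=\pm1 . $$

Thus, near $Z$, the set $Y$ is a K\"ahler manifold of complex dimension
$|A|+2-r$. Since $\dim K=|A|-r$, its reduction has complex dimension $2$.
\end{proof}

\subsection{The graph of the quotient}

\begin{Lemma}\label{levels}
If $t$ is a thin end, $\Phi^{-1}(t)$ is a point. For every other
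$t\in[a,b]$, the map $x$ induces a homeomorphism
$\Phi^{-1}(t)/S^1\to\Sigma$. In particular, $M$ is connected.
\end{Lemma}

\begin{proof}
Over a thin end, $\Delta$ has a single point, and we are in Case 2 above.
The corresponding points of $Z$ form one $\T$-orbit. Its stabilizer maps
onto $\T/K$, so it is one $K$-orbit.

Now let $\rho(t)>0$, so that $v\neq0$, and fix the point $x(v)\in\Sigma$.
Taking absolute values in \eqref{Y} gives
$$ \prod_{e\in E_i}\big(2\ell_e(t,u)\big)^{k_e}=\kappa_i\,\sigma , $$
where $\kappa_i\geq0$ depends only on $x(v)$. As $u_i$ increases to
$\psi_i(t)$, the left side decreases strictly from $\infty$ to $0$. So this
equation determines $u_i$ as a continuous nonincreasing function
$U_i(\sigma)$ of $\sigma\geq0$, with $U_i(0)=\psi_i(t)$. Because
$\sum U_i(0)=\rho(t)>0$, the equation $\sigma=\sum U_i(\sigma)$ has exactly
one solution, and it is positive.

The absolute values of all the coordinates are now determined, and we can
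choose their phases to satisfy \eqref{Y}. Two choices differ by some
$\tau\in\T$, and $\pi_i(\tau)=1$ for each $i\geq1$ with $s_i(v)\neq0$. If
$s_i(v)=0$, then $z_e=0$ for some $e\in E_i$, and we can change $\tau_e$ to
get $\pi_i(\tau)=1$. So the solutions form one $G$-orbit. Hence our map is a
continuous bijection of compact Hausdorff spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The stabilizer in $G/K$ of a point of $M$ is the intersection of
$S^1\times\{1\}$ with the subtorus of $(S^1)^{1+r}$ generated by the linear
parts of the vanishing functions $\sigma,\ell_\alpha$. From the two cases in
the proof of Lemma \ref{smooth} we read off the following.
\begin{itemize}
\item The levels $a$ and $b$ are fixed.
\item For $a<t<b$, the orbits with $x\notin\{p_1,\dots,p_r\}$ are free.
\item For $a<t<b$, the orbit with $x=p_i$ is a fixed point if $t$ is a
corner of $\psi_i$. It has stabilizer $\Z_{k_e}$ if $t$ is interior to the
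piece $e\in E_i$.
\end{itemize}
So the action is effective, and $M$ has the vertices, the edges and the
moment map labels of the profile.

It remains to find the labels of a fat end, say $a$. The map $x$ is a
holomorphic bijection from $B=\Phi^{-1}(a)$ to $\Sigma$, so $B$ has genus
$g$. On $\{t=a\}\subset Z$ we have $d\ell_e=-k_e\,du_i$. Away from the points
$p_i$, equations \eqref{Y} therefore give
$$ \omega=d(\sigma\Theta)+\sum_e d\ell_e\wedge d\arg z_e
   =d\Big(\sum_i u_i\,(\Theta-d\arg s_i)\Big). $$
(The differentials of the arguments are well defined because the $L_i$ are
flat.) The form $\Theta-d\arg s_i$ descends to $\Sigma\smallsetminus\{p_i\}$,
and near $p_i$ it is a smooth form minus the angular form. Also,
$u_i=\psi_i(a)$ at $p_i$. By Stokes' theorem,
$\int_B\omega=2\pi\sum\psi_i(a)=2\pi\rho(a)$.
\end{proof}

The construction provides two further pieces of information. First, the
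gradient flow of $\Phi$ preserves $x$. So for the profiles of Proposition
\ref{necessary}, no gradient trajectory with trivial stabilizer joins two
interior fixed points. That is, the K\"ahler metric is generic in the sense
required in \cite[Theorem 7.1]{K}. Second, each piece gives a sphere:

\begin{Lemma}\label{curve}
Let $e$ be a piece of $\psi_i$. Suppose that it does not reach a thin end at
which two other arms have weights greater than $1$. Then $\{z_e=0\}\subset M$
is a smooth invariant complex sphere whose moment image is the piece $e$.
\end{Lemma}

\begin{proof}
Along $\{z_e=0\}$ we can, in the proof of Lemma \ref{smooth}, always solve
the $i$th equation for a coordinate on $V$. Then $z_e$ is part of a
coordinate system on $Y$, so its zero set descends to a smooth curve. By
Lemma \ref{levels}, this curve consists of one orbit over each point of $e$.
\end{proof}

\section{Isolated fixed points force two arms}\label{sec:toric}

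Call an arm \emph{trivial} if it is affine with integer slope. Adding a
trivial arm to another arm, or inserting a zero arm, does not change the
graph. Suppose that $g=0$ and that at most two arms are nontrivial. We may
then take $r=2$. The conditions on a profile say that
$$ \{(u,t)\mid a\leq t\leq b,\ -\psi_2(t)\leq u\leq\psi_1(t)\} $$
is a Delzant polygon: the primitive normals at each vertex form a basis of
$\Z^2$. Take its K\"ahler toric surface \cite{De}, with the circle action
generated by $t$. Its fixed surfaces and $\Z_k$-spheres lie over the sides of
the polygon, and its graph is that of the profile. By Theorem \ref{unique},
every space with this graph is isomorphic to this toric surface.

\begin{Theorem}\label{toric}
A space with isolated fixed points is isomorphic to a K\"ahler toric surface,
with the action restricted to a subcircle of the torus.
\end{Theorem}

\begin{proof}
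Take a profile of the space. Both ends are thin, and $g=0$. Let
$m,n,1,\dots,1$ be the weights of the pieces at $a$. Rounding the slopes up
gives
$$ \sum_i\lceil\psi_i'(a)\rceil\leq
   \frac1{mn}+\Big(1-\frac1m\Big)+\Big(1-\frac1n\Big)<2 . $$
Likewise, $\sum_i\lfloor\psi_i'(b)\rfloor>-2$. So the nonnegative integers
$\lceil\psi_i'(a)\rceil-\lfloor\psi_i'(b)\rfloor$ have sum at most $2$. Such
an integer is zero only if $\psi_i$ is trivial. Hence at most two arms are
nontrivial.
\end{proof}

\section{Blow-ups}\label{sec:blowup}

Let $p$ be a fixed point on the level $c$, with weights $\alpha\geq\beta$. An
equivariant \emph{blow-up of size $\lambda$} at $p$ removes the ball
$|z|^2+|w|^2<2\lambda$ from an equivariant Darboux chart, and collapses the
Hopf circles in its boundary. It replaces $p$ by a sphere $E$ of self
intersection $-1$ and area $2\pi\lambda$. Conversely, an invariant symplectic
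sphere of self intersection $-1$ can be blown down equivariantly, by the
equivariant symplectic neighborhood theorem \cite{GS2,Au2}.

The effect on the graph is read from $\C^2$. If $\alpha=\beta$, then $E$ is a
fixed sphere on the level $c+\alpha\lambda$. Otherwise, $E$ has stabilizer of
order $\alpha-\beta$, and its poles lie on the levels $c+\beta\lambda$ and
$c+\alpha\lambda$, with normal weights $\beta$ and $\alpha$. A fixed surface
through $p$ loses $\lambda$ from its area label.

For every $\lambda>0$, this rule turns the graph $\Gamma$ of the space, with
a chosen vertex, into a labeled graph $\Gamma_\lambda$ whose real labels are
affine in $\lambda$. Call two vertices \emph{comparable} if they are joined by
an edge or if one of them is extremal for small $\lambda$. Following
\cite{K}, we say that $\Gamma_\lambda$ is \emph{monotone} if its area labels
are positive, and the moment map labels of comparable vertices are in the
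same strict order as for small $\lambda$.

\subsection{The possible sizes}

\begin{Theorem}\label{sizes}
A space admits a blow-up of size $\lambda$ at some point of a given fixed
component if and only if $\Gamma_\lambda$ is monotone. The blow-up is then
unique up to isomorphism.
\end{Theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{unique}. If a blow-up of size $\lambda$
exists, so do blow-ups of all smaller sizes. Hence no area label vanishes and
no comparable labels meet as the size grows to $\lambda$, and
$\Gamma_\lambda$ is monotone.

Conversely, let $\Gamma_\lambda$ be monotone. Small blow-ups exist, so
Proposition \ref{necessary} gives profiles for their graphs. The slopes
chosen in its proof depend only on the integer labels and on the self
intersection of the minimal surface, if there is one. So we may take them
independent of the size. Keep these slopes, move the ends and corners to the
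labels of $\Gamma_\lambda$, and let $\rho(a)$ be the area label of the
minimum (zero for a point). By monotonicity, all the pieces have positive
length. The difference between $\rho(b)$ and the area label of the maximum is
affine in $\lambda$ and vanishes for small $\lambda$, so it vanishes. We thus
have a profile with graph $\Gamma_\lambda$. Let $N$ be the space constructed
from it in section \ref{sec:exist}.

The space $N$ contains a sphere in the position of $E$. If
$\alpha-\beta\neq1$, it is a fixed sphere or an isotropy sphere recorded in
the graph. If $\alpha-\beta=1$, then $E$ joins a new interior vertex to an
extremum that has a weight $\pm1$. The arm through that vertex has a piece
that runs to this extremum, and Lemma \ref{curve} provides the sphere. By
\eqref{self}, or by Lemma \ref{rho} for a fixed sphere, its self intersection
is $-1$. Its area is $2\pi\lambda$, as the labels show. Blowing it down gives
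a space with graph $\Gamma$, and by Theorem \ref{unique} this is the given
space.
\end{proof}

\subsection{Minimal spaces}

A space whose fixed set consists of two surfaces is \emph{ruled}. Its profile
can be taken to be a single trivial arm, and then $x$ exhibits it as a sphere
bundle over $\Sigma$, rotated fiberwise.

\begin{Theorem}\label{minimal}
Every space is obtained by a sequence of equivariant blow-ups from a ruled
space, or from $\CP^2$ or a Hirzebruch surface with the action of a subcircle
of the torus.
\end{Theorem}

\begin{proof}
For toric surfaces this is classical: every Delzant polygon arises from that
of $\CP^2$ or of a Hirzebruch surface by chopping off corners
\cite[\S2.5]{Fu}. By Theorem \ref{toric} we may therefore assume that some
extremum is a surface. Reversing the action if necessary, we take it to be
the minimum. We argue by induction on the number of interior fixed points,
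using the model of section \ref{sec:exist}.

Suppose that some arm has weights $k_1,\dots,k_l$ with $l\geq2$ and $k_l=1$.
We also have $k_1=1$. If all the $k_j$ equal $1$, the first piece gives a
sphere of self intersection $-1$, by Lemma \ref{curve} and \eqref{self}.
Otherwise, let $k_j>1$ be the largest weight. Its neighbors are coprime to
it, and hence smaller. By \eqref{self}, the corresponding $\Z_{k_j}$-sphere
has self intersection $-(k_{j-1}+k_{j+1})/k_j$. This is an integer strictly
between $-2$ and $0$, so it is $-1$. In either case, blowing down reduces the
number of interior fixed points.

Suppose that there is no such arm. Then every arm whose last weight is $1$ is
trivial. If $b$ is fat, the space is ruled. If $b$ is thin, then $g=0$ and at
most two arms are nontrivial, so the space is toric by section
\ref{sec:toric}.
\end{proof}

\end{document}
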